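\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{facts}[thm]{Facts}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\deffont}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ext}{^{\mathrm{ext}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\clr}{clr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Measurable embeddings between square-free right-angled Artin groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
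Let $\Gamma$ be a finite graph without induced squares. Abgrall, Gurieva and Horbez showed that the finitely generated right-angled Artin groups which measurably embed into $A(\Gamma)$ are those contained in a graph product of free abelian groups over $\Gamma$, and that they can be recognised algorithmically from their defining graphs.

We give a short proof of their theorem. The measured part is deduced from the isoperimetric inequality of the free group, without groupoids or boundaries. The algebraic part is reduced to a single move: in a square-free right-angled Artin group, replacing two adjacent generators by their product yields a right-angled Artin subgroup.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A simplicial graph $\Gamma$ defines a \deffont{right-angled Artin group} (RAAG), denoted by $A(\Gamma)$: it is generated by the vertices, subject to one commutation relation for each edge. If instead we place an arbitrary group at each vertex and ask that adjacent groups commute, we obtain a \deffont{graph product} over $\Gamma$ \cite{Green}. This paper compares two ways in which one RAAG can sit inside another, as a subgroup or measurably.
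\medskip

On the algebraic side, the basic object is the \deffont{extension graph} $\Gamma\ext$ of Kim and Koberda \cite{KK}. Its vertices are the conjugates in $A(\Gamma)$ of the vertices of $\Gamma$, and its edges record commutation. Its \deffont{clique graph} $\Gamma\ext_k$ has a vertex for each non-empty clique of $\Gamma\ext$, distinct cliques being adjacent when their union is a clique. Write $\Delta\leq\Lambda$ when $\Delta$ is isomorphic to an induced subgraph of $\Lambda$. For finite graphs, Kim and Koberda showed that the condition $\Delta\leq\Gamma\ext$ is sufficient for $A(\Delta)$ to embed in $A(\Gamma)$, and that $\Delta\leq\Gamma\ext_k$ is necessary. Casals-Ruiz found an algorithm for the first condition \cite{CR}. That condition is not necessary, by an example of Casals-Ruiz, Duncan and Kazachkov \cite{CDK}.
\medskip

On the measured side, we follow Sako \cite{Sako}. A countable group $H$ \deffont{measurably embeds} into a countable group $G$ when the two groups have commuting, free, measure-preserving actions on a standard measure space $\Sigma$, each with a measurable fundamental domain, that of $G$ having finite positive measure. This relation does not see the ranks of non-trivial free abelian groups, by a theorem of Dye \cite{Dye}. Horbez and Huang \cite{HH} showed that the same goes for the vertex groups of a graph product. One is thus led to the \deffont{clique reduction} $\clr(\Delta)$, the induced subgraph of $\Delta$ obtained by keeping one vertex from each class of vertices with a common star.

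Call a graph \deffont{square free} if it has no induced cycle of length four. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Abgrall--Gurieva--Horbez \cite[Theorem~1.1]{AGH}}]\label{thm:main}
For a finite graph $\Delta$ and a finite square-free graph $\Gamma$, these four conditions are equivalent.
\begin{enumerate}
\item\label{c1} There is a measurable embedding of $A(\Delta)$ into $A(\Gamma)$.
\item\label{c2} Some standard probability space carries free measure-preserving actions of both groups, with $A(\Delta)\cdot x\subseteq A(\Gamma)\cdot x$ almost everywhere.
\item\label{c3} Some graph product of free abelian groups over $\Gamma$ has a subgroup isomorphic to $A(\Delta)$.
\item\label{c4} One has $\clr(\Delta)\leq\Gamma\ext_k$.
\end{enumerate}
Moreover, whether they hold is algorithmically decidable from $\Delta$ and $\Gamma$.
\end{thm}

\subsection*{A word on the proof.}
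We go round the same cycle of implications as \cite{AGH}, but use none of its statements. Apart from standard facts on normal forms and parabolic subgroups, we quote three theorems, all of which are also used there: the sufficient condition of Kim--Koberda, the algorithm of Casals-Ruiz, and Dye's theorem. The new arguments concern the two substantial implications.
\medbreak

\underline{\emph{On (\ref{c1})$\Rightarrow$(\ref{c4}), see Section~\ref{sec:measured}.}}
As in \cite{AGH}, we attach to each vertex $v$ of $\Delta$ a parabolic subgroup $P_v$ of $A(\Gamma)$, its support in the sense of \cite{HH}. Two things then need proof: $P_v$ is abelian when $v$ commutes with a non-abelian free group, and the supports of non-adjacent vertices do not commute. In \cite{AGH}, the first is drawn from \cite{HH}, where it rests on an argument of Adams \cite{Adams} and on the amenability of the action on the Roller boundary. The second comes from a lemma of Gurieva on measured groupoids.

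We derive both from one elementary inequality (Lemma~\ref{lem:gap}). This is possible because, for square-free $\Gamma$, segments of length three in the standard Bass--Serre trees of $A(\Gamma)$ have abelian stabilisers. The resulting fixed point argument (Proposition~\ref{prop:elliptic}) borrows two ideas. Its first step is a concrete form of Ozawa's solidity argument \cite{Ozawa}, which Sako carried over to measurable embeddings \cite{Sako}. Its second step is a version for trees of the principle of Moore and Schmidt that tight cocycles are bounded \cite{MS}.

It remains to turn the supports into cliques. In \cite[Section~5.4]{AGH} this takes an induction, with several cases, over the vertices whose star is a clique. We treat all vertices alike, by choosing a generic clique inside each $P_v$ (Lemma~\ref{lem:generic}).
\medbreak

\underline{\emph{On (\ref{c4})$\Rightarrow$(\ref{c3}), see Section~\ref{sec:algebraic}.}}
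Following \cite{AGH} (see also the tame embeddings of \cite{CR}), we first make the cliques disjoint by raising the ranks of the vertex groups. The injectivity proof of \cite[Section~6]{AGH} then tracks cancellations in words and runs nested inductions on HNN extensions. We replace it by the observation that two adjacent vertices of a square-free graph can be merged: the new graph is square free, and its RAAG is visibly a sub-amalgam of the old one (Lemma~\ref{lem:merge}). For one graph on six vertices, this embedding was proved with van Kampen diagrams in \cite[Lemma~3.1]{CDK}. The analogous move for non-adjacent vertices is Kim's co-contraction \cite{Kim}.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:raags} lists the facts on RAAGs that we quote. Sections~\ref{sec:extension} and~\ref{sec:cocycles} prepare the combinatorial and measure-theoretic tools. The two main implications occupy Sections~\ref{sec:measured} and~\ref{sec:algebraic}, and Section~\ref{sec:conclusion} closes the cycle and gives the algorithm.

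\section{Background on right-angled Artin groups}\label{sec:raags}

Throughout, $\Gamma$ and $\Delta$ are finite graphs. We identify a graph with its vertex set, and a set of vertices with the subgraph it induces. The \deffont{link} $\lk(a)$ is the set of neighbours of $a$, and the \deffont{star} is $\st(a)=\lk(a)\cup\{a\}$. A graph is \deffont{clique reduced} if no two vertices have the same star; this is the case of $\clr(\Delta)$.

\subsection{Normal forms}\label{sec:normal}

In a graph product over $\Gamma$, consider a product $g_1\cdots g_k$ of \deffont{syllables}, each $g_i$ being a non-trivial element of the group at a vertex $a_i$. It is \deffont{reduced} if, whenever $i<j$ and $a_i=a_j$, there is $l$ with $i<l<j$ and $a_l\notin\st(a_i)$. By Green's normal form theorem \cite{Green}, every product can be reduced by swapping consecutive syllables at adjacent vertices and by merging or cancelling consecutive syllables at the same vertex. Moreover, two reduced products with the same value differ by swaps. In particular a non-empty reduced product is non-trivial. In $A(\Gamma)$, for each $b\in\Gamma$, a reduced product has the fewest letters $b^{\pm1}$ among all words with the same value.

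If $\Gamma=\Gamma_1\cup\Gamma_2$ and no edge joins $\Gamma_1\setminus\Gamma_2$ to $\Gamma_2\setminus\Gamma_1$, the presentation of $A(\Gamma)$ shows that
\begin{equation}\label{eq:split}
A(\Gamma)=A(\Gamma_1)*_{A(\Gamma_1\cap\Gamma_2)}A(\Gamma_2).
\end{equation}

\subsection{Parabolic subgroups}

A subset $\Theta\subseteq\Gamma$ generates a copy of $A(\Theta)$, onto which $A(\Gamma)$ retracts. Its conjugates are the \deffont{parabolic subgroups} of \deffont{type} $\Theta$. The type is well defined, as one sees in the abelianisation. The following facts come from \cite[Section~2.2]{DKR} and \cite[Proposition~2.2]{CCV}.

\begin{facts}\leavevmode
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Any intersection of parabolic subgroups is parabolic, and $A(\Theta)\cap A(\Theta')=A(\Theta\cap\Theta')$.
\item\label{P2} A parabolic subgroup contained in $A(\Theta)$ has the form $hA(\Theta')h^{-1}$ with $\Theta'\subseteq\Theta$ and $h\in A(\Theta)$. Thus a strict inclusion of parabolic subgroups gives a strict inclusion of types.
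\item\label{P3} The normaliser of $A(\Theta)$ is $A(\Theta)\times A\big(\bigcap_{a\in\Theta}\lk(a)\big)$.
\end{enumerate}
\end{facts}

By \ref{P3}, an element which normalises an abelian parabolic subgroup centralises it, and the centraliser of $a\in\Gamma$ is $A(\st(a))$. With \ref{P1}, it follows that the centraliser of any set of vertices of $\Gamma\ext$ is parabolic.

\subsection{Extension graphs}

\begin{thm}[{Kim--Koberda \cite[Theorem~1.3]{KK}}]\label{thm:KK}
If $\Lambda$ is finite and $\Lambda\leq\Gamma\ext$, then $A(\Lambda)$ embeds in $A(\Gamma)$.
\end{thm}

\begin{thm}[{Casals-Ruiz \cite[Section~3.1]{CR}}]\label{thm:CR}
The relation $\Lambda\leq\Gamma\ext$ between finite graphs $\Lambda$ and $\Gamma$ is decidable.
\end{thm}

\section{Squares and cliques in extension graphs}\label{sec:extension}

\subsection{Induced squares and Bass--Serre trees}

For $a\in\Gamma$, let $T_a$ be the Bass--Serre tree of the splitting $A(\Gamma)=A(\st(a))*_{A(\lk(a))}A(\Gamma\setminus\{a\})$.

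\begin{lem}\label{lem:square}
Assume that $\Gamma$ is square free.
\begin{enumerate}[label=(\roman*)]
\item\label{s1} The common centraliser of two non-commuting vertices of $\Gamma\ext$ is abelian. Consequently $\Gamma\ext$ is square free, and if two parabolic subgroups commute, then one of them is abelian.
\item\label{s2} Distinct conjugates of a vertex $a\in\Gamma$ do not commute.
\item\label{s3} Every segment of length three in $T_a$ has abelian stabiliser.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{s1} Let $y,z$ be these vertices. After a conjugation, their common centraliser is some $A(\Theta)$. If $\Theta$ contained distinct non-adjacent vertices $a,b$, then $y$ and $z$ would lie in $A(\st(a))\cap A(\st(b))=A(\lk(a)\cap\lk(b))$. This group is abelian since $\Gamma$ is square free, a contradiction.

\ref{s2} Let $r$ be the retraction onto $A(\st(a))$. If $gag^{-1}$ commutes with $a$, it is fixed by $r$, so it equals $r(g)ar(g)^{-1}=a$.

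\ref{s3} The endpoints of the segment lie in different orbits, so its stabiliser fixes it pointwise. Two of its vertices are cosets of $A(\st(a))$, and their stabilisers are the centralisers of two distinct conjugates of $a$. Apply \ref{s2} and \ref{s1}.
\end{proof}

\subsection{Generic cliques}

\begin{lem}\label{lem:generic}
Let $P$ be a non-trivial parabolic subgroup of $A(\Gamma)$, and let $Q_1,\dots,Q_m$ be parabolic subgroups which do not contain $P$. Then some non-empty clique of $\Gamma\ext$ is contained in $P$ and in none of the $Q_i$.
\end{lem}

\begin{proof}
We may assume that $P=A(\Theta)$. By \ref{P1} and \ref{P2}, we have $P\cap Q_i=h_iA(\Theta_i)h_i^{-1}$, where $\Theta_i$ misses some $b_i\in\Theta$. Fix $n\geq1$ greater than twice the length of every $h_i$. Then each element of $P\cap Q_i$ can be written with fewer than $n$ letters $b_i^{\pm1}$.

For each connected component $C$ of the complement graph of $\Theta$, choose a walk $a_1,\dots,a_k$ in that component which visits each of its vertices at least $n$ times (if $C$ is a single vertex, take $k=1$). Put
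\[y_C=a_1\cdots a_{k-1}\,a_k\,a_{k-1}^{-1}\cdots a_1^{-1}.\]
Letters from different components commute, so the $y_C$ form a clique $K\subseteq P$. The element $\prod_Cy_C^n$ is represented by the product of the words $a_1\cdots a_{k-1}a_k^na_{k-1}^{-1}\cdots a_1^{-1}$. This product is reduced, because consecutive syllables of each word do not commute, and it contains at least $n$ letters $b^{\pm1}$ for every $b\in\Theta$. So this element lies in no $Q_i$, and no $Q_i$ contains $K$.
\end{proof}

\begin{cor}\label{cor:cliques}
Let $\Delta$ be clique reduced. Assume that there are non-trivial parabolic subgroups $(P_v)_{v\in\Delta}$ of $A(\Gamma)$ such that, for $u\neq v$, the groups $P_u$ and $P_v$ commute exactly when $u$ and $v$ are adjacent. Then $\Delta\leq\Gamma\ext_k$.
\end{cor}

\begin{proof}
Start with sets $K_v\subseteq\Gamma\ext$ generating the groups $P_v$, and treat each vertex $v$ once, in any order. When its turn comes, replace $K_v$ by the clique that Lemma~\ref{lem:generic} provides for $P_v$ and the centralisers of the current sets $K_u$, $u\notin\st(v)$. Each replacement preserves the property that, for distinct vertices, the sets commute exactly when the vertices are adjacent.

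At the end, all the $K_v$ are non-empty cliques, and $\st(v)=\{u\mid K_u\cup K_v\text{ is a clique}\}$. Since $\Delta$ is clique reduced, $v\mapsto K_v$ is injective, and it is the required embedding.
\end{proof}

\section{Cocycles of measurable embeddings}\label{sec:cocycles}

Fix a measurable embedding $\Sigma$ of a countable group $H$ into a countable group $G$. All sets are measurable, and null sets are ignored.

\subsection{Return values}

Let $(X,\mu)$ be a fundamental domain for $G$, with the measure normalised so that $\mu(X)=1$. Identify $X\times G$ with $\Sigma$ by $(x,g)\mapsto g^{-1}x$. As the two actions commute, that of $H$ takes the form
\[h(x,g)=(hx,\,c(h,x)g),\]
for a measure-preserving action of $H$ on $X$ and a map $c\colon H\times X\to G$ satisfying the \deffont{cocycle identity} $c(hk,x)=c(h,kx)c(k,x)$. The same formula defines a measure-preserving action of $H$ on $X\times Y$, for any countable $G$-set $Y$ with counting measure. If $D\subseteq\Sigma$ is a fundamental domain for $H$, then
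\begin{equation}\label{eq:unfold}
\int_\Sigma f=\int_D\ \sum_{h\in H}f(h\sigma)\,d\sigma\qquad\text{for all }f\geq0.
\end{equation}

\begin{defn}
Let $h\in H$, and let $V\subseteq X$ have positive measure. The set $E(h,V)$ of \deffont{return values} consists of those $g\in G$ such that, for some $n\in\ZZ$, the set $\{x\in V\mid h^nx\in V,\ c(h^n,x)=g\}$ has positive measure.

The \deffont{first return map} of $h$ on $V\times Y$ is $h_V(x,y)=h^{n(x)}(x,y)$, where $n(x)$ is the least $n\geq1$ with $h^nx\in V$. By Poincar\'e recurrence in $X$, it is a measure-preserving bijection of $V\times Y$.
\end{defn}

If $h$ has infinite order, then $E(h,V)\neq\{1\}$. Indeed, by \eqref{eq:unfold}, almost every $H$-orbit meets $V\times\{1\}$ in a finite set, so $h_V$ cannot preserve $V\times\{1\}$. Also, the identity $c(kh^nk^{-1},kx)=c(k,h^nx)c(h^n,x)c(k,x)^{-1}$ gives
\begin{equation}\label{eq:conj}
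E(khk^{-1},kV)=gE(h,V)g^{-1}\qquad\text{whenever $c(k,\cdot)=g$ on $V$.}
\end{equation}

\subsection{An isoperimetric inequality}

All norms below are $L^1$ or $\ell^1$ norms. The next lemma is a quantitative form of the familiar fact that a free group of rank two does not measurably embed into an amenable group.

\begin{lem}\label{lem:gap}
Let $p,q\in H$ freely generate a free group of rank two, let $V\subseteq X$ have positive measure, and let $Y$ be a countable $G$-set with amenable stabilisers. Then every non-negative $f\in L^1(V\times Y)$ satisfies
\[\|f\|\leq\|f\circ p_V-f\|+\|f\circ q_V-f\|.\]
\end{lem}

\begin{proof}
\textbf{Step 1: The case $Y=G$.} Let $O$ be the intersection of an $H$-orbit in $\Sigma$ with $V\times G$. A non-zero power of $p_V$ moves each point by a non-zero power of $p$, and likewise for $q$. Since $H$ acts freely on $\Sigma$, the maps $p_V,q_V$ therefore define a free action of the free group on $O$. Its Schreier graph is a forest, so a finite set $A\subseteq O$ spans at most $|A|$ edges. That is, $|A\cap p_V^{-1}A|+|A\cap q_V^{-1}A|\leq|A|$, or equivalently
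\[|A|\leq|A\setminus p_V^{-1}A|+|A\setminus q_V^{-1}A|.\]
Apply this to $A=O\cap\{f>t\}$, which is finite for almost every orbit and all $t>0$. Integrate over $t$, and then over the orbits using \eqref{eq:unfold}.

\textbf{Step 2: The general case.} In each orbit of $Y$ choose a base point $y_0$, a left F{\o}lner sequence $(F_k)$ of its stabiliser, and elements $g_y$ with $g_yy_0=y$. Let $\lambda_k(y)$ be the uniform probability measure on $g_yF_k\subseteq G$. As $g_{\gamma y}^{-1}\gamma g_y$ fixes $y_0$, we have $\|\lambda_k(\gamma y)-\gamma\lambda_k(y)\|\to0$ for all $\gamma\in G$ and $y\in Y$.

Define $f_k$ on $V\times G$ by $f_k(x,\cdot)=\sum_yf(x,y)\lambda_k(y)$, so that $\|f_k\|=\|f\|$. Let $\tau$ be $p_V$ or $q_V$, and let $\gamma(x)\in G$ be the element by which $\tau$ moves the second coordinate above $x$. The triangle inequality gives
\[\|f_k\circ\tau-f_k\|\leq\|f\circ\tau-f\|+\int_V\sum_yf(x,y)\,\big\|\lambda_k(\gamma(x)y)-\gamma(x)\lambda_k(y)\big\|\,d\mu(x).\]
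The integral tends to $0$ by dominated convergence, so the result follows from Step~1 applied to $f_k$.
\end{proof}

\section{From measurable embeddings to the clique graph}\label{sec:measured}

The aim of this section is the implication (\ref{c1})$\Rightarrow$(\ref{c4}).

\begin{thm}\label{thm:measured}
If $\Gamma$ is square free and $A(\Delta)$ measurably embeds into $A(\Gamma)$, then $\clr(\Delta)\leq\Gamma\ext_k$.
\end{thm}

\subsection{From large centralisers to fixed points}

We keep the notation of Section~\ref{sec:cocycles}.

\begin{prop}\label{prop:elliptic}
Let $G$ act without inversions on a countable tree $T$ in which segments of length three have amenable stabilisers. Let $v\in H$ commute with a free subgroup $\langle p,q\rangle$ of rank two. Then every $U\subseteq X$ of positive measure has a subset $V$ of positive measure such that $E(v,V)$ fixes a vertex of $T$.
\end{prop}

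\begin{proof}
Fix a vertex $o$ of $T$ and write $|g|=d(o,go)$. For $n\in\ZZ$ and $x\in X$, put
\[o_n(x)=c(v^n,x)^{-1}o,\qquad d_n(x)=d(o,o_n(x))=|c(v^n,x)|.\]

\textbf{Step 1: Tightness.} We show that $\sup_n\mu\{d_n>R\}\to0$ as $R\to\infty$. Fix $n$ and $R\geq1$. Let $Y$ be the set of segments of length three in $T$, and let $W(x)\subseteq Y$ consist of those contained in $[o,o_n(x)]$. For finite $A\subseteq Y$ put $\nu_A=\one_A/\max(R,|A|)$, and note that
\[\|\nu_A-\nu_B\|\leq2\min\big(1,\,|A\triangle B|/R\big).\]
Define $f$ on $X\times Y$ by $f(x,\cdot)=\nu_{W(x)}$. Then $\|f\|\geq\mu\{d_n\geq R+2\}$.

Let $h\in\{p,q\}$. Since $h$ commutes with $v$, we have $c(v^n,hx)c(h,x)=c(h,v^nx)c(v^n,x)$, whence
\[c(h,x)^{-1}\,[o,o_n(hx)]=\big[c(h,x)^{-1}o,\ c(v^n,x)^{-1}c(h,v^nx)^{-1}o\big].\]
The endpoints of this geodesic are at distance $|c(h,x)|$ from $o$ and $|c(h,v^nx)|$ from $o_n(x)$. Moving an endpoint of a geodesic across one edge adds or removes at most one subsegment of length three. Therefore
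\[\big|c(h,x)^{-1}W(hx)\,\triangle\,W(x)\big|\leq|c(h,x)|+|c(h,v^nx)|.\]
Now $(f\circ h)(x,\cdot)=\nu_{c(h,x)^{-1}W(hx)}$, and $v^n$ preserves $\mu$. So Lemma~\ref{lem:gap}, applied on all of $X$, gives
\[\mu\{d_n\geq R+2\}\leq\sum_{h\in\{p,q\}}\|f\circ h-f\|\leq4\sum_{h\in\{p,q\}}\int_X\min\big(1,\,|c(h,x)|/R\big)\,d\mu(x).\]
The right-hand side does not depend on $n$, and tends to $0$ by dominated convergence.

\textbf{Step 2: Bounded returns.} Choose $R$ so that each $\varphi_n=\one_{\{d_n>R\}}$ has integral at most $\mu(U)/4$. Let $\varphi$ be a weak limit in $L^2(X)$ of a subsequence of the averages $\frac1N\sum_{n=1}^N\varphi_n$. The cocycle identity gives $d_m(x)\leq d_{n+m}(x)+d_n(v^mx)$, so $\one_{\{d_m>2R\}}\leq\varphi_{n+m}+\varphi_n\circ v^m$. Average over $n$ and pass to the limit, which is unaffected by shifting the index by $m$. We obtain
\[\one_{\{d_m>2R\}}\leq\varphi+\varphi\circ v^m\qquad\text{for all }m\in\ZZ.\]
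As $\varphi\geq0$ and $\int\varphi\leq\mu(U)/4$, the set $U'=U\cap\{\varphi<1/2\}$ has positive measure. By the last inequality, $d_m(x)\leq2R$ whenever $x$ and $v^mx$ both lie in $U'$.

\textbf{Step 3: The fixed vertex.} For $x\in U'$, the set $B(x)=\{o_m(x)\mid v^mx\in U'\}$ is thus bounded and non-empty. Let $z(x)$ be its centre, i.e.\ the common midpoint of the pairs which realise its diameter. If $v^nx\in U'$, the cocycle identity gives $B(v^nx)=c(v^n,x)B(x)$, and so $z(v^nx)=c(v^n,x)z(x)$. The measurable map $z$ takes its values in the countable set of vertices and midpoints of edges, so it is constant on some $V\subseteq U'$ of positive measure. Then $E(v,V)$ fixes this constant value. Since there are no inversions, it fixes a vertex.
\end{proof}

\subsection{Commutation of supports}

\begin{proof}[Proof of Theorem~\ref{thm:measured}]
Restricting the action to the subgroup $A(\clr(\Delta))$, we may assume that $\Delta$ is clique reduced. Take $H=A(\Delta)$ and $G=A(\Gamma)$.

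For $v\in\Delta$ and $V\subseteq X$ of positive measure, let $P(v,V)$ be the smallest parabolic subgroup containing $E(v,V)$. It is non-trivial, and can only decrease when $V$ does. Choose $U$ so as to minimise the sum over $v$ of the sizes of the types of the $P(v,U)$, and put $P_v=P(v,U)$. By \ref{P2},
\begin{equation}\label{eq:stable}
P(v,V)=P_v\qquad\text{for all $v\in\Delta$ and all $V\subseteq U$ of positive measure.}
\end{equation}
We check that the $P_v$ satisfy the hypothesis of Corollary~\ref{cor:cliques}. Their construction and Step~1 follow \cite[Section~3.3]{HH}.

\textbf{Step 1: If $u$ and $v$ are adjacent, then $P_u$ normalises $P_v$.} Let $g\in E(u,U)$. There are $n$ and $V\subseteq U$ of positive measure such that $u^nV\subseteq U$ and $c(u^n,\cdot)=g$ on $V$. By \eqref{eq:conj} we have $E(v,u^nV)=gE(v,V)g^{-1}$, and then $P_v=gP_vg^{-1}$ by \eqref{eq:stable}. The normaliser of $P_v$ is thus a parabolic subgroup containing $E(u,U)$, so it contains $P_u$.

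\textbf{Step 2: If $u$ and $v$ are adjacent, then $P_u$ and $P_v$ commute.} If $\st(u)$ and $\st(v)$ were both cliques, they would be equal. So we may assume that $v$ has two distinct non-adjacent neighbours, which generate a free group of rank two. Let $\Theta$ be the type of $P_v$, and let $a\in\Theta$. By Lemma~\ref{lem:square}\ref{s3} and Proposition~\ref{prop:elliptic}, some $E(v,V)$ with $V\subseteq U$ fixes a vertex of $T_a$. The stabiliser of that vertex is parabolic, so it contains $P_v$ by \eqref{eq:stable}. Its type is $\st(a)$ or $\Gamma\setminus\{a\}$, and contains $\Theta$ by \ref{P2}. As $a\in\Theta$, we get $\Theta\subseteq\st(a)$. Hence $\Theta$ is a clique and $P_v$ is abelian. By Step~1 and \ref{P3}, the group $P_u$ centralises $P_v$.

\textbf{Step 3: If $u\neq v$ are not adjacent, then $P_u$ and $P_v$ do not commute.} Suppose that they do. By Lemma~\ref{lem:square}\ref{s1}, we may assume that $P_u$ is abelian. By recurrence, there are $n\neq0$, $g\in P_v$ and $V\subseteq U$ of positive measure such that $v^nV\subseteq U$ and $c(v^n,\cdot)=g$ on $V$. The elements $p=u$ and $q=v^{-n}uv^n$ freely generate a free group of rank two. We have $E(p,V)\subseteq P_u$ and, by \eqref{eq:conj},
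\[E(q,V)=g^{-1}E(u,v^nV)g\subseteq g^{-1}P_ug=P_u.\]
So, with $Y=G/P_u$, the indicator function of $V\times\{P_u\}$ is invariant under both $p_V$ and $q_V$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\section{From the clique graph to algebraic embeddings}\label{sec:algebraic}

We now prove (\ref{c4})$\Rightarrow$(\ref{c3}), in the following form.

\begin{thm}\label{thm:algebraic}
If $\Gamma$ is square free and $\clr(\Delta)\leq\Gamma\ext_k$, then $A(\Delta)$ embeds in the graph product of copies of $\ZZ^{|\Delta|}$ over $\Gamma$.
\end{thm}

We use the usual injectivity criterion for amalgams of two or three groups along a segment. Suppose that a homomorphism between two such amalgams maps each vertex group injectively into the corresponding one, and that, within each vertex group, the preimage of each incident edge group is the corresponding edge group. Then it sends reduced words to reduced words, so it is injective \cite[Section~I.5.2]{Serre}.

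\begin{lem}\label{lem:merge}
Let $x,y$ be adjacent vertices of a finite square-free graph $\Lambda$. Let $\Lambda'$ be obtained by \deffont{merging} them, i.e.\ replacing them by one vertex $z$ with link $I=\lk(x)\cap\lk(y)$. Then $\Lambda'$ is square free, and the homomorphism $A(\Lambda')\to A(\Lambda)$ which sends $z$ to $xy$ and fixes the other vertices is injective.
\end{lem}

\begin{proof}
An induced square of $\Lambda'$ would pass through $z$. The vertex opposite to $z$ fails to be adjacent to one of $x,y$, and substituting that one for $z$ would give an induced square of $\Lambda$.

Put $I_x=\lk(x)\setminus\{y\}$, $I_y=\lk(y)\setminus\{x\}$ and $N=I_x\cup I_y$. No edge joins $I_x\setminus I$ to $I_y\setminus I$, for it would form an induced square with $x$ and $y$. Writing $A(I,x)$ for $A(I\cup\{x\})$ and so on, we deduce from \eqref{eq:split} that
\[\begin{array}{lcccccc}
A(N,z)&=&A(I_x)&*_{A(I)}&A(I,z)&*_{A(I)}&A(I_y),\\[3pt]
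A(N,x,y)&=&A(I_x,x)&*_{A(I,x)}&A(I,x,y)&*_{A(I,y)}&A(I_y,y).
\end{array}\]
Each vertex group in the first line injects into the one below it. On the left we have $A(I_x)\cap A(I,x)=A(I)$, and symmetrically on the right. In the middle, $A(I)\times\langle xy\rangle$ meets both $A(I)\times\langle x\rangle$ and $A(I)\times\langle y\rangle$ in $A(I)$. By the criterion, $A(N,z)\to A(N,x,y)$ is injective. As this map is the identity on $A(N)$, the criterion applies once more to
\[A(\Lambda')=A(\Lambda\setminus\{x,y\})*_{A(N)}A(N,z)\longrightarrow A(\Lambda\setminus\{x,y\})*_{A(N)}A(N,x,y)=A(\Lambda).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We may assume that $\Delta$ has a vertex $v_0$. Giving the same clique to vertices with the same star, we obtain non-empty cliques $(K_v)_{v\in\Delta}$ of $\Gamma\ext$ such that $K_u\cup K_v$ is a clique exactly when $u\in\st(v)$. They are finite by Lemma~\ref{lem:square}\ref{s2}.

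\textbf{Step 1: Making the cliques disjoint.} The graph product in the statement is $A(\widetilde\Gamma)$, where $\widetilde\Gamma=\Gamma\times\Delta$ and distinct vertices $(a,u),(b,v)$ are adjacent when $b\in\st(a)$. Vertices with the same first coordinate have the same star, so an induced square of $\widetilde\Gamma$ would project to an induced square of $\Gamma$. Thus $\widetilde\Gamma$ is square free.

Let $s\colon A(\Gamma)\to A(\widetilde\Gamma)$ be the embedding given by $a\mapsto(a,v_0)$. For each $y\in\Gamma\ext$ fix an expression $y=gag^{-1}$, and put $y_v=s(g)(a,v)s(g)^{-1}\in\widetilde\Gamma\ext$. Since $(a,v)$ and $(a,v_0)$ have the same star, $y_v$ has the same centraliser as $s(y)$. Hence $y_u$ and $z_v$ commute if and only if $y$ and $z$ do. The sets $L_v=\{y_v\mid y\in K_v\}$ are therefore cliques, and $L_u\cup L_v$ is a clique exactly when $u\in\st(v)$. They are pairwise disjoint, because distinct vertices of $\widetilde\Gamma$ are not conjugate.

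\textbf{Step 2: Merging.} Let $\Lambda=\bigcup_vL_v\subseteq\widetilde\Gamma\ext$. This graph is square free by Lemma~\ref{lem:square}\ref{s1}, and $A(\Lambda)$ embeds in $A(\widetilde\Gamma)$ by Theorem~\ref{thm:KK}. Merge two vertices of the same $L_v$, and repeat until each $L_v$ is a single vertex. A merging does not change which of the unions $L_u\cup L_v$ are cliques, so the final graph is $\Delta$. By Lemma~\ref{lem:merge}, applied at each stage, $A(\Delta)$ embeds in $A(\Lambda)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The remaining arguments are known, and we include them for completeness. The proof of (\ref{c3})$\Rightarrow$(\ref{c2}) is a form of the construction of Horbez and Huang \cite[Section~4]{HH}, which goes back to Gaboriau for free products \cite{Gab}. The implication (\ref{c2})$\Rightarrow$(\ref{c1}) is standard, and the algorithm is that of \cite[Section~3.5]{AGH}.

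\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=A(\Gamma)$ and $H=A(\Delta)$. Theorems~\ref{thm:measured} and~\ref{thm:algebraic} give (\ref{c1})$\Rightarrow$(\ref{c4})$\Rightarrow$(\ref{c3}).
\medskip

Assume (\ref{c3}). Since $H$ is finitely generated, the normal form theorem shows that it embeds in the graph product $G'$ of copies of $\ZZ^d$ over $\Gamma$, for some $d\geq1$. By Dye's theorem \cite{Dye}, the groups $\ZZ^d$ and $\ZZ$ have free measure-preserving actions with the same orbits on a standard probability space $S$. Define the cocycle $\omega\colon\ZZ^d\times S\to\ZZ$ by $t\cdot s=\omega(t,s)\cdot s$. Then $\omega(t,s)\neq0$ for $t\neq0$.

Let $\Omega$ be a standard probability space with a free measure-preserving action of $G$, and put $X=S^\Gamma\times\Omega$. Let each $a\in\Gamma$ act on $\Omega$ in the given way, on the coordinate $x_a\in S$ as the generator of $\ZZ$, and trivially on the other coordinates. This is a free action of $G$. Now let the copy of $\ZZ^d$ at $a$ act by
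\[t\cdot x=a^{\omega(t,x_a)}x.\]
This action preserves the measure, being given piecewise by elements of $G$. For adjacent $a,b$ the two actions commute, since $a$ and $b$ commute and neither changes the coordinate of the other. So $G'$ acts on $X$, with orbits inside those of $G$. A non-empty reduced product with syllables at $a_1,\dots,a_k$ sends $x$ to $a_1^{n_1}\cdots a_k^{n_k}x$, with all $n_i\neq0$. The latter product is also reduced, so it does not fix $x$. Thus $G'$ acts freely, and restricting to $H$ gives (\ref{c2}).
\medskip

Assume (\ref{c2}), and call the space $X$. Let $\Sigma=\{(gx,x)\mid g\in G,\ x\in X\}$, with the measure coming from $G\times X$. Let $H$ act on the first coordinate and $G$ on the second. These actions are free, commute and preserve the measure. The diagonal is a fundamental domain of measure one for $G$. To get a fundamental domain for $H$, enumerate $G=\{g_1,g_2,\dots\}$ and take the pairs $(g_ix,x)$ such that no $g_jx$ with $j<i$ lies in $H\cdot g_ix$. This gives (\ref{c1}).
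\medskip

Finally, cliques of $\Gamma\ext$ have at most $|\Gamma|$ vertices, by Lemma~\ref{lem:square}\ref{s2}. Hence (\ref{c4}) holds if and only if some graph $\Lambda$ with at most $|\Gamma|\,|\Delta|$ vertices satisfies $\Lambda\leq\Gamma\ext$ and contains $\clr(\Delta)$ as an induced subgraph of its own clique graph. There are finitely many graphs $\Lambda$ to try. For each of them, the first condition is decided by Theorem~\ref{thm:CR}, and the second by inspection.
\end{proof}

\small
\begin{thebibliography}{AGH26}

\bibitem[AGH26]{AGH} A.~Abgrall, A.~Gurieva and C.~Horbez. Algebraic and measurable embeddings between square-free right-angled Artin groups. arXiv:2609.15733, 2026.

\bibitem[Ada94]{Adams} S.~Adams. Indecomposability of equivalence relations generated by word hyperbolic groups. \emph{Topology} 33, 1994.

\bibitem[Cas15]{CR} M.~Casals-Ruiz. Embeddability and universal theory of partially commutative groups. \emph{Int. Math. Res. Not.}, 2015. arXiv:1506.03261.

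\bibitem[CDK13]{CDK} M.~Casals-Ruiz, A.~Duncan and I.~Kazachkov. Embeddings between partially commutative groups: two counterexamples. \emph{J. Algebra} 390, 2013. arXiv:1306.3087.

\bibitem[CCV07]{CCV} R.~Charney, J.~Crisp and K.~Vogtmann. Automorphisms of 2-dimensional right-angled Artin groups. \emph{Geom. Topol.} 11, 2007.

\bibitem[DKR07]{DKR} A.~Duncan, I.~Kazachkov and V.~Remeslennikov. Parabolic and quasiparabolic subgroups of free partially commutative groups. \emph{J. Algebra} 318, 2007.

\bibitem[Dye63]{Dye} H.~A.~Dye. On groups of measure preserving transformations, I and II. \emph{Amer. J. Math.} 81, 1959, and 85, 1963.

\bibitem[Gab05]{Gab} D.~Gaboriau. Examples of groups that are measure equivalent to the free group. \emph{Ergodic Theory Dynam. Systems} 25, 2005.

\bibitem[Gre90]{Green} E.~R.~Green. \emph{Graph products of groups}. PhD thesis, University of Leeds, 1990.

\bibitem[HH22]{HH} C.~Horbez and J.~Huang. Measure equivalence classification of transvection-free right-angled Artin groups. \emph{J. \'Ec. polytech. Math.} 9, 2022. arXiv:2010.03613.

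\bibitem[Kim08]{Kim} S.-h.~Kim. Co-contractions of graphs and right-angled Artin groups. \emph{Algebr. Geom. Topol.} 8, 2008. arXiv:math/0611588.

\bibitem[KK13]{KK} S.-h.~Kim and T.~Koberda. Embedability between right-angled Artin groups. \emph{Geom. Topol.} 17, 2013. arXiv:1105.5056.

\bibitem[MS80]{MS} C.~C.~Moore and K.~Schmidt. Coboundaries and homomorphisms for non-singular actions and a problem of H.~Helson. \emph{Proc. London Math. Soc.} 40, 1980.

\bibitem[Oza04]{Ozawa} N.~Ozawa. Solid von Neumann algebras. \emph{Acta Math.} 192, 2004.

\bibitem[Sak09]{Sako} H.~Sako. Measure equivalence rigidity and bi-exactness of groups. \emph{J. Funct. Anal.} 257, 2009. arXiv:0901.3376.

\bibitem[Ser80]{Serre} J.-P.~Serre. \emph{Trees}. Springer, 1980.

\end{thebibliography}
\end{document}
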